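\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ind}{\operatorname{ind}}

\title{Compactness without Morse type information and ground states for planar traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the action of a subsonic traveling wave of the planar Gross--Pitaevskii equation, or of a more general nonlinear Schr\"odinger equation, bounds its energy, whatever its Morse index. We deduce that traveling waves of least action exist at every subsonic speed.
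\end{abstract}

{\small\noindent Keywords: Traveling waves; Ground states; A priori estimates; Morse index; Monotonicity trick.}

\section{Introduction and main results}

Many variational problems have a mountain pass geometry but no Pohozaev identity which makes the functional coercive. They are now commonly treated in two stages. First, the monotonicity trick \cite{St,Je}, combined with the second order deformations of Fang and Ghoussoub \cite{FG}, gives solutions of bounded Morse index for almost every value of a parameter. Borthwick, Chang, Jeanjean and Soave \cite{BCJS} made this stage available for constrained functionals. Second, the bound on the index supplies the compactness needed to reach every value of the parameter. This scheme says nothing about a sequence of solutions of which only the level is known. In particular it does not produce a \emph{ground state}, that is, a solution of least action among all nontrivial ones.

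One of the problems for which the scheme was devised, see \cite{BeRu}, is
\begin{equation}\label{TW}
ic\,\p_1\psi+\Delta\psi+F(|\psi|^2)\psi=0,\qquad \psi:\R^2\to\C,\qquad |\psi|\to1\ \text{at infinity}.
\end{equation}
It describes the waves $\Phi=\psi(x_1+ct,x_2)$ of $i\p_t\Phi+\Delta\Phi+F(|\Phi|^2)\Phi=0$. The model case $F(s)=1-s$ is the Gross--Pitaevskii equation, for which Jones and Roberts \cite{JR} predicted finite energy waves at all speeds $0<c<\sqrt2$. In dimension at least three, Mari\c s \cite{Ma} obtained a ground state for every subsonic speed by minimising on a Pohozaev constraint. That method fails in the plane. There, existence at every speed has only recently been proved, by Gui, Lai, Qin and Wei \cite{GLQW}, by means of the Morse index.

Two basic questions remain. Is the set of \emph{all} planar waves of bounded action compact, up to translations and splitting? Is there a planar ground state? We answer both positively. We also show that, for this problem, a bound on the Morse index is a consequence of a bound on the action.

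\subsection*{Setting and statement of Theorems \ref{thm:main}, \ref{thm:compact} and \ref{thm:ground}}

We write $\langle z,w\rangle=\operatorname{Re}(z\bar w)$ and assume throughout:
\begin{itemize}
\item[(F1)] $F:[0,\infty)\to\R$ is continuous and of class $C^2$ near $1$, the map $z\mapsto F(|z|^2)z$ is $C^1$ on $\C$, $F(1)=0$ and $F'(1)<0$. The speed of sound is $c_s=\sqrt{-2F'(1)}$.
\item[(F2)] $F(s)\le-\frac14c_s^2\,(1-s^{-2})$ for $s\ge1$.
\end{itemize}

\begin{remark}
Condition (F2) holds if $s^3F'(s)\le F'(1)$ for $s\ge1$. It thus covers the Gross--Pitaevskii equation, all the powers $1-s^\gamma$ and the saturated nonlinearities $(1-s)/(1+\gamma s)$ with $\gamma>0$, and the cubic-quintic nonlinearities $(1-s)(s-\sigma)$ with $\sigma<1$. The potential $V(s)=\frac12\int_s^1F$ may change sign.
\end{remark}

\begin{definition}
A \emph{traveling wave} of speed $c$ is a bounded $C^2$ solution of \eqref{TW} with finite energy
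\[
E(\psi)=\int_{\R^2}e(\psi),\qquad e(\psi)=|\nabla\psi|^2+(1-|\psi|^2)^2 .
\]
Its \emph{action} is $\A(\psi)=\int_{\R^2}|\p_2\psi|^2$. Its \emph{Morse index} $\ind(\psi)$ is the supremum of the dimensions of the real subspaces of $C_c^\infty(\R^2;\C)$ on which the following form is negative definite:
\begin{equation}\label{hessian}
\mathcal Q(v)=\int_{\R^2}|\nabla v|^2+c\langle iv,\p_1v\rangle-F(|\psi|^2)|v|^2-2F'(|\psi|^2)\langle\psi,v\rangle^2 .
\end{equation}
\end{definition}

By a Pohozaev identity, $\A(\psi)$ is the usual action, namely the Hamiltonian $\int\frac12|\nabla\psi|^2+V(|\psi|^2)$ minus $c$ times the momentum; see \cite[Proposition 4.1]{Ma08} and \cite[Lemma 2.3]{BeRu}. For the Gross--Pitaevskii equation, boundedness is automatic \cite[Lemma 2.1]{BeRu}.

Our central result is an a priori estimate.

\begin{theorem}\label{thm:main}
Let $J\subset(0,c_s)$ be compact. There is $C=C(F,J)$ such that every traveling wave with speed in $J$ satisfies
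\[
E(\psi)\le\exp\big(C(1+\A(\psi))\big)\qquad\text{and}\qquad\ind(\psi)\le C\,E(\psi).
\]
\end{theorem}

It has the following two consequences.

\begin{theorem}\label{thm:compact}
Let $\psi_n$ be nonconstant traveling waves with speeds $c_n\to c\in(0,c_s)$ and bounded action. Along a subsequence, there are $m\ge1$ nonconstant traveling waves $\psi^1,\dots,\psi^m$ of speed $c$ and points $x_n^j$, with $|x_n^j-x_n^l|\to\infty$ for $j\ne l$, such that
\begin{itemize}
\item[(i)] $\psi_n(\cdot+x_n^j)\to\psi^j$ in $C^2_{loc}(\R^2)$;
\item[(ii)] $E(\psi_n)\to\sum_jE(\psi^j)$ and $\A(\psi_n)\to\sum_j\A(\psi^j)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:ground}
For every $c\in(0,c_s)$, the number
\[
S(c)=\inf\{\A(\psi)\mid\psi\text{ is a nonconstant traveling wave of speed }c\}
\]
is finite, positive and attained. For every minimising sequence, Theorem \ref{thm:compact} holds with $m=1$.
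\end{theorem}

Let us compare these statements with earlier work. Planar Gross--Pitaevskii waves of small speed were constructed by B\'ethuel and Saut \cite{BS}. Minimisation under a constraint \cite{BGS,ChMa} gives waves whose speed is a Lagrange multiplier and cannot be prescribed. Chiron and Mari\c s \cite{ChMa} also point out that, in the plane, the action has no local minimiser on the set defined by the Pohozaev identities. Bellazzini and Ruiz \cite{BeRu} obtained, for almost every speed, a wave of index at most one with controlled action. They identified the passage from bounded action to bounded energy as the remaining obstacle, and overcame it under assumptions on the vortices.

The closest result is that of \cite{GLQW}. For the Gross--Pitaevskii equation it gives
\begin{equation}\label{GLQW}
E(\psi)\le C_J\big(\A(\psi)+\ind(\psi)\big),
\end{equation}
together with existence at every subsonic speed, finite-bubble compactness, and attainment of the least action among the nonconstant waves \emph{of index at most one}. See also \cite{JLW} for existence in the Landau--Lifshitz equation. Theorem \ref{thm:main} removes the index from \eqref{GLQW}, at the price of an exponential, and this is what gives compactness and minimality in the class of all waves. We do not use \eqref{GLQW}.

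\begin{remark}
We do not know whether the exponential is optimal, nor whether ground states have index one. Our assumptions on $F$ are stronger than those of \cite{Ma}. Condition (F2) serves to bound $|\psi|$ and to exclude one-dimensional waves with $|\psi|>1$.
\end{remark}

\subsection*{Strategy of the proof of Theorem \ref{thm:main}: two directions of conservation}

The action only controls $\p_2\psi$. Away from a bounded number of places, $\psi$ is therefore close to a solution depending on $x_1$ alone, such as a constant or a dark soliton. The danger is a very long, almost vertical piece of soliton. Such a piece is transversally unstable, which is how a bound on the index can exclude it.

We show instead that its upper end costs a fixed amount of action at each scale. Up to terms involving $\p_2\psi$, the two first integrals $a,b$ of the one-dimensional equation are constant in $x_1$, and its Lagrangian $L$ is constant in $x_2$. Hence $\p_1\p_2N$ is controlled by the action for every density of the form $N=L-\Theta(a,b)$. We choose $\Theta$ so that $N$ is negligible away from the solitons. It is then positive on them, so that the end of a soliton acts as a point source and has a logarithmic cost.

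Three auxiliary tools are borrowed. The $L^6$ bound in Lemma \ref{lem:horizontal} is the anisotropic Sobolev inequality used for the Kadomtsev--Petviashvili equation \cite{dBS}. The counting of scales is modelled on the vortex ball constructions of \cite{Jer,Sa}. Lemma \ref{lem:linear} is a variant of the convolution equations of Gravejat \cite{Gr}.

Section \ref{sec:key} contains the key estimate, Theorem \ref{thm:key}. Theorems \ref{thm:main} and \ref{thm:compact} are deduced from it in Section \ref{sec:main}, and Theorem \ref{thm:ground} in Section \ref{sec:ground}.

\section{Statement and proof of Theorem \ref{thm:key}}\label{sec:key}

Fix a compact set $J\subset(0,c_s)$. By (F2) there is $s_*>1$ such that $F(s)<-c^2/4$ for all $s\ge s_*$ and $c\in J$. Given $c\in J$ and a solution $\psi$ of the equation in \eqref{TW}, we set
\begin{gather*}
k=\tfrac c2,\qquad\nu=\sqrt{c_s^2-c^2},\qquad s=|\psi|^2,\qquad\eta=1-s,\qquad q_j=\langle i\psi,\p_j\psi\rangle,\\
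a=q_1-k\eta,\qquad b=\tfrac12|\p_1\psi|^2-V(s),\qquad L=\tfrac12|\p_1\psi|^2+kq_1+V(s).
\end{gather*}
In the next statement the energy is not assumed to be finite.

\begin{theorem}\label{thm:key}
There are $\delta>0$ and $C>0$, depending only on $F$ and $J$, with the following property. Let $c\in J$ and $K\ge1$, and let $\psi$ solve the equation in \eqref{TW} on $\R^2$ with $|\psi|^2\le s_*$. Assume that
\begin{enumerate}
\item[(i)] $\int_{\R^2}|\p_2\psi|^2\le K$;
\item[(ii)] $\int_\R(a^2+b^2)\,dx_2\le K$ on at least one vertical line;
\item[(iii)] $|\eta|<\delta$ in some half-plane $\{x_2>y_0\}$.
\end{enumerate}
Then $E(\psi)\le\exp(CK)$.
\end{theorem}

In this section $\psi$ satisfies these assumptions. We use two small parameters: $\delta$ is chosen first, and then $\eps\in(0,\delta^2)$. Both depend only on $F$ and $J$. The constants $C$, and those implied by $O(\cdot)$, depend on $F$ and $J$ but not on $\delta,\eps$. Constants with the subscript $\eps$ may also depend on $\delta,\eps$. We write $Q(z,R)=z+[-R,R]^2$ and measure distances in the maximum norm.

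By elliptic estimates, $\psi\in W^{3,2}_{loc}$ and $\|\psi\|_{C^{2,1/2}(\R^2)}\le C$. The function $\p_2\psi$ solves the linearised equation, which has bounded coefficients. Testing it with $\chi^2\p_2\psi$, for cut-off functions $\chi\uparrow1$, gives
\begin{equation}\label{tau}
\int_{\R^2}\tau\le CK,\qquad\text{where }\ \tau=|\p_2\psi|^2+|\nabla\p_2\psi|^2 .
\end{equation}

\subsection{The conservation laws}

With $s=1-\eta$, define the functions
\[
W(\eta)=2V(s)+k^2\eta,\qquad G(\eta)=2sF(s)-4V(s)-c^2\eta,\qquad D(\eta)=8sV(s)-c^2\eta^2,
\]
and put $g=2ca+4b$. Note that $L=b+ka+W(\eta)$.

\begin{lemma}\label{lem:identities}
The following identities hold:
\begin{gather}
\p_1a=-\langle i\psi,\p_2^2\psi\rangle=-\p_2q_2,\qquad\p_1b=-\langle\p_1\psi,\p_2^2\psi\rangle,\label{hor}\\
\p_2\big(L-\tfrac12|\p_2\psi|^2\big)=\p_1\big(\langle\p_1\psi,\p_2\psi\rangle+kq_2\big),\label{ver}\\
\p_1^2\eta=G(\eta)-g+2\langle\psi,\p_2^2\psi\rangle,\qquad\text{that is,}\qquad-\Delta\eta+G(\eta)=g+2|\p_2\psi|^2,\label{eta}\\
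(\p_1\eta)^2=D(\eta)+8sb-4a^2-8ka\eta .\label{first}
\end{gather}
\end{lemma}

\begin{proof}
The scalar products of \eqref{TW} with $i\psi$ and $\p_1\psi$ give \eqref{hor}, and the product with $\p_2\psi$ gives \eqref{ver}. The product with $\psi$ gives $\frac12\p_1^2s=|\p_1\psi|^2+cq_1-sF(s)-\langle\psi,\p_2^2\psi\rangle$. We also have $s|\p_1\psi|^2=\frac14(\p_1\eta)^2+q_1^2$. Substituting $|\p_1\psi|^2=2b+2V$ and $q_1=a+k\eta$ in these two relations yields \eqref{eta} and \eqref{first}.
\end{proof}

By (F1), $G(0)=0$, $G'(0)=\nu^2$ and $D(\eta)=\nu^2\eta^2+O(|\eta|^3)$. Integrating (F2) gives $8sV(s)\ge c_s^2\eta^2$ for $s\ge1$. We can therefore fix $\delta_*=\delta_*(F,J)>0$ such that $G$ and $W$ are $C^2$ on $[-\delta_*,\delta_*]$ and
\begin{equation}\label{Dpos}
G'\ge\tfrac12\nu^2\ \text{ on }[-\delta_*,\delta_*],\qquad D(\eta)\ge\tfrac12\nu^2\eta^2\ \text{ for all }\eta\le\delta_* .
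\end{equation}
We shall take $\delta\le\delta_*/2$.

\begin{lemma}\label{lem:horizontal}
Let $\Theta\in C^2(\R^2)$ and $h=\Theta(a,b)$. Then
\begin{equation}\label{Theta}
\p_1h=\p_2\Pi+O(\tau),\qquad|\Pi|\le C\,|\nabla\Theta(a,b)|\,|\p_2\psi|,
\end{equation}
where $O(\tau)$ also depends on the $C^2$ norm of $\Theta$ on the range of $(a,b)$. Moreover $\int_{\R^2}(a^6+b^6)\le CK^3$.
\end{lemma}

\begin{proof}
By \eqref{hor}, $\p_1h=\langle X,\p_2^2\psi\rangle$ with $X=-\Theta_a\,i\psi-\Theta_b\,\p_1\psi$. Since $|\p_2a|+|\p_2b|\le C\sqrt\tau$, we have $\p_2X=O(\sqrt\tau)$. Hence \eqref{Theta} holds with $\Pi=\langle X,\p_2\psi\rangle$.

Take $h=a^2+b^2$. Multiply \eqref{Theta} by a cut-off $\chi(x_2/R)$ and integrate between the line in (ii) and any other vertical line. The term containing $\Pi$ tends to $0$ as $R\to\infty$, by (i). Thus $\int_\R(a^2+b^2)\,dx_2\le CK$ on \emph{every} vertical line. For $f\in H^1(\R)$ one has $\int f^6\le4(\int f^2)^2\int(f')^2$. Apply this to $a$ and $b$ on vertical lines, integrate in $x_1$ and use \eqref{tau}.
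\end{proof}

\subsection{The exceptional set and the arcs}

Define the closed set
\[
Z=\{a^2+b^2+|\p_2\psi|^2\ge\eps^2\}.
\]

\begin{lemma}\label{lem:cover}
The set $Z$ is covered by at most $C_\eps K$ squares $Q(z,R_0)$, where $R_0=C_\eps K^3$.
\end{lemma}

\begin{proof}
We claim that $\int_{Q(z,R)}\tau\ge\kappa_\eps>0$ for all $z\in Z$, when $R=C_\eps K^3\ge2$. If $|\p_2\psi(z)|^2\ge\eps^2/2$, this follows from the Lipschitz bound on $\p_2\psi$.

Otherwise $a^2+b^2\ge\eps^2/2$ at $z$. Put $h=(a^2+b^2)^3$. Let $\chi\ge0$ be supported in $Q(z,R)$ and equal to $1$ on $Q(z,R/2)$, with $|\nabla\chi|\le C/R$. Since $h$ is Lipschitz, the integral of $\chi h$ on the vertical line through $z$ is at least some $\kappa'_\eps>0$. In \eqref{Theta} we have $|\Pi|\le Ch^{5/6}|\p_2\psi|\le C(h+\tau)$. Integrating $\p_1(\chi h)$ over $\{x_1<z_1\}$ and using Lemma \ref{lem:horizontal}, we find
\[
\kappa'_\eps\le C\int_{Q(z,R)}\tau+\frac{CK^3}R .
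\]
This proves the claim. By \eqref{tau}, a maximal family of disjoint squares $Q(z,R)$ with $z\in Z$ has at most $C_\eps K$ members. The squares with the same centres and $R_0=2R$ cover $Z$.
\end{proof}

Outside $Z$ we have $(\p_1\eta)^2=D(\eta)+O(\eps)$ by \eqref{first}, and $\p_2\eta=O(\eps)$. If $\eps$ is small in terms of $\delta$, then \eqref{Dpos} shows that, outside $Z$,
\begin{align}
|\eta|\le\delta\ &\Longrightarrow\ |\p_1\eta|\le C\delta\ \text{ and }\ e(\psi)\le C\delta^2,\label{small}\\
\eta\le-\delta\ \text{ or }\ \delta\le\eta\le\delta_*\ &\Longrightarrow\ |\p_1\eta|\ge\tfrac12\nu\delta\ge|\p_2\eta| .\label{transversal}
\end{align}
In \eqref{small} we also used $|\p_1\psi|^2=2b+2V$.

We call \emph{arc} a connected component of $\{|\eta|=\delta\}\setminus Z$. By \eqref{transversal} and the implicit function theorem, an arc is a graph $x_1=X(x_2)$ with $|X'|\le1$, over an open interval. At a finite end of this interval the graph has a limit point, which belongs to $Z$ since otherwise the arc could be continued. By (iii), \emph{every arc has an upper endpoint in $Z$}. It either has a lower endpoint in $Z$ or descends to $x_2=-\infty$.

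Let $G^{-1}$ be the inverse of $G|_{[-\delta_*,\delta_*]}$. Outside $Z$ we define
\[
\bar\eta=G^{-1}(g)=O(\eps),\qquad N=W(\eta)-W(\bar\eta).
\]
Then
\begin{equation}\label{N}
N=L-\Theta(a,b)\quad\text{outside }Z,
\end{equation}
where $\Theta(a,b)=b+ka+W\big(G^{-1}(2ca+4b)\big)$ near the origin. We extend $\Theta$ to a $C^2$ function on $\R^2$, with bounds depending only on $F$ and $J$.

\begin{lemma}\label{lem:segment}
Let $\sigma$ be a compact horizontal segment, disjoint from $Z$, with $|\eta|<\delta$ at both ends. Then $\sigma\cap\{|\eta|\ge\delta\}$ is the union of finitely many, say $m\ge0$, disjoint intervals, and
\[
\int_{\sigma\cap\{|\eta|\ge\delta\}}N\,dx_1\ge\kappa_0m,\qquad\int_{\sigma\cap\{|\eta|<\delta\}}|N|\,dx_1\le C\delta(m+1)+C\int_\sigma|\p_2^2\psi|\,dx_1 .
\]
The constant $\kappa_0>0$ depends only on $F$ and $J$.
\end{lemma}

\begin{proof}
By \eqref{transversal}, the zeros of $|\eta|-\delta$ on $\sigma$ are simple. So there are finitely many intervals, none of them reduced to a point. On each of them $|\eta|$ has an interior maximum, where $\p_1\eta=0$. By \eqref{transversal} again, $\eta>\delta_*$ at that point. Hence $\eta\ge\delta$ on the whole interval, and there
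\[
N=|\p_1\psi|^2-2b+k^2\eta-W(\bar\eta)\ge k^2\eta-C\eps\ge\tfrac12k^2\eta .
\]
As $\eta$ is $C$-Lipschitz and rises from $\delta\le\delta_*/2$ to $\delta_*$, the integral of $N$ over the interval is at least a constant $\kappa_0$ independent of $\delta$ and $\eps$.

On each of the $m+1$ remaining intervals put $\zeta=\eta-\bar\eta$ and $Y_\pm=\p_1\eta\pm\nu\zeta$. From \eqref{eta} and \eqref{hor},
\[
\p_1^2\eta=\nu^2\zeta+O(\delta|\zeta|+|\p_2^2\psi|),\qquad\p_1\zeta=\p_1\eta+O(|\p_2^2\psi|).
\]
Therefore $\p_1Y_\pm=\pm\nu Y_\pm+O(\delta|\zeta|+|\p_2^2\psi|)$. Since $|Y_+|+|Y_-|\ge2\nu|\zeta|$, for $\delta$ small we get
\[
\p_1\big(|Y_+|-|Y_-|\big)\ge\nu^2|\zeta|-C|\p_2^2\psi|\qquad\text{almost everywhere.}
\]
By \eqref{small}, $|Y_\pm|\le C\delta$. It remains to integrate and to use $|N|\le C|\zeta|$.
\end{proof}

\subsection{The cost of a long arc}

We say that $R\ge1$ is a \emph{good scale} if $Z$ is covered by finitely many squares $Q(w_l,R)$ whose centres are at mutual distances greater than $100R$. We fix such a cover for each good scale.

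An arc is \emph{short} if it has two endpoints in the same square $Q(w_l,R)$, and \emph{long} otherwise. Because arcs have slope at most $1$, a short arc is contained in $Q(w_l,3R)$, and a long arc has height at least $98R$. The next lemma is the main step.

\begin{lemma}\label{lem:long}
There is $\kappa_1>0$, depending only on $F$ and $J$, such that, if $R$ is a good scale at which some arc is long, then
\[
\int_{\{2R\le\operatorname{dist}(x,Z)\le17R\}}\tau\ \ge\ \kappa_1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1) The highest end.} Among the squares $Q(w_l,R)$ which contain the upper endpoint of a long arc, choose one whose centre is highest. Translate this centre to the origin. All long arcs then lie in $\{x_2\le R\}$. The set $\{x_2>R\}\setminus\bigcup_lQ(w_l,3R)$ is connected and meets neither $Z$ nor an arc. By (iii), $|\eta|<\delta$ on it.

Let $P=[-16R,16R]\times[-5R,5R]$. It does not meet $Q(w_l,3R)$ when $w_l\ne0$. If a long arc passes through a point $x\in P$, its upper endpoint is at most $6R$ above $x$. This endpoint thus lies in $Q(0,22R)$, hence in $Q(0,R)$, and so $|x_1|\le7R$. Consequently the connected set $P\setminus\big([-7R,7R]\times[-5R,3R]\big)$ meets neither $Z$ nor an arc. It contains points with $x_2>3R$, so $|\eta|<\delta$ on all of it.

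Lemma \ref{lem:segment} therefore applies to the segments $\sigma_y=[-16R,16R]\times\{y\}$ with $4R\le|y|\le5R$, and $|\eta|<\delta$ on $\sigma_y\cap\{|x_1|>7R\}$. For $y>0$ we have $m=0$. For $y<0$ we have $m\ge1$, because a long arc descends from $Q(0,R)$ and crosses $\sigma_y$.

\smallskip
\emph{Step 2) A lower bound.} Fix $\alpha\in C_c^\infty(-16,16)$ with $\alpha(t)=t$ on $[-8,8]$. Fix $\gamma\in C_c^\infty(-5,5)$, equal to $1$ on $[-4,4]$ and monotone on $[-5,-4]$ and on $[4,5]$. Set
\[
\phi(x)=R\,\alpha(x_1/R)\,\gamma(x_2/R),\qquad A=P\setminus Q(0,3R),\qquad d=\int_A\tau .
\]
The functions $\p_2\phi$ and $D^2\phi$ are supported in $A$, with $|\p_2\phi|\le C$ and $|D^2\phi|\le C/R$. Moreover $2R\le\operatorname{dist}(x,Z)\le17R$ on $A$, so it suffices to bound $d$ from below. We have
\[
\int N\,\p_1\p_2\phi=\int_\R\frac{\gamma'(y/R)}R\,\Lambda(y)\,dy,\qquad\Lambda(y)=\int_{\sigma_y}N\,\alpha'(x_1/R)\,dx_1 .
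\]
Note that $\alpha'(x_1/R)=1$ on $\sigma_y\cap\{|\eta|\ge\delta\}$. For $\delta$ small, Lemma \ref{lem:segment} gives
\begin{align*}
\Lambda(y)&\ge\kappa_0m-\tfrac16\kappa_0(m+1)-C\textstyle\int_{\sigma_y}|\p_2^2\psi|\ \ge\ \tfrac23\kappa_0-C\int_{\sigma_y}|\p_2^2\psi|&&\text{if }-5R\le y\le-4R,\\
|\Lambda(y)|&\le\tfrac16\kappa_0+C\textstyle\int_{\sigma_y}|\p_2^2\psi|&&\text{if }4R\le y\le5R .
\end{align*}
The weight $\gamma'(y/R)/R$ is nonnegative with integral $1$ on the first range, and nonpositive with integral $-1$ on the second. Since $R^{-1}\int_A\sqrt\tau\le C\sqrt d$, we obtain
\begin{equation}\label{lower}
\int N\,\p_1\p_2\phi\ge\tfrac12\kappa_0-C\sqrt d .
\end{equation}

\emph{Step 3) An upper bound.} By \eqref{ver} and \eqref{Theta},
\begin{align*}
\int L\,\p_1\p_2\phi&=\int\tfrac12|\p_2\psi|^2\,\p_1\p_2\phi+\big(\langle\p_1\psi,\p_2\psi\rangle+kq_2\big)\,\p_1^2\phi,\\
\int\Theta(a,b)\,\p_1\p_2\phi&=\int\Pi\,\p_2^2\phi+O(\tau)\,\p_2\phi .
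\end{align*}
Both right-hand sides are $O(\sqrt d+d)$. Together with \eqref{N} and \eqref{lower}, this gives $\kappa_0\le C(\sqrt d+d)$, and the lemma follows.
\end{proof}

\subsection{From the size of the nonlinear region to the energy}

The following lemma applies to any solution with $|\psi|^2\le s_*$ and $c\in J$. We write $e=e(\psi)$.

\begin{lemma}\label{lem:linear}
Assume that $e\in L^r(\R^2)$ for some $r\in[1,\infty)$. Then $e\in L^1(\R^2)$, and
\begin{equation}\label{linear}
\int e\le C\int e^2,\qquad\int e^{3/4}\le C\int e^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=(\eta,\nabla\eta,a,q_2)$. From $s|\nabla\psi|^2=\frac14|\nabla\eta|^2+q_1^2+q_2^2$ and $|\nabla\psi|^2\le s|\nabla\psi|^2+C|\eta||\nabla\psi|$ we get $C^{-1}e\le|U|^2\le Ce$. Equations \eqref{hor}--\eqref{eta} give
\[
\p_1a+\p_2q_2=0,\qquad\p_2(a+k\eta)-\p_1q_2=\p_1f_1+\p_2f_2,\qquad-\Delta\eta+\nu^2\eta-2ca=f_3,
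\]
where $f=(f_1,f_2,f_3)$ satisfies $|f|\le Ce$. Put $\hat f_0=(\xi_1\hat f_1+\xi_2\hat f_2)/|\xi|^2$. For $\xi\neq0$ the Fourier transform of this system reads
\[
\Big(|\xi|^2+\nu^2+\frac{c^2\xi_2^2}{|\xi|^2}\Big)\hat\eta=\hat f_3+2c\,\xi_2\hat f_0,\qquad
\hat a=\xi_2\hat f_0-\frac{k\xi_2^2}{|\xi|^2}\hat\eta,\qquad
\hat q_2=-\xi_1\hat f_0+\frac{k\xi_1\xi_2}{|\xi|^2}\hat\eta .
\]
By Mikhlin's theorem, these formulas define an operator $T:f\mapsto U$ which is bounded on $L^p$ for $1<p<\infty$, uniformly for $c\in J$.

Since $e$ is bounded, $U$ and $f$ belong to $L^{2r}$. So does $U-Tf$, whose Fourier transform is supported at the origin. Hence $U=Tf$, and $\int e^{p/2}\le C_p\int e^p$ for every $p\in(1,\infty)$. Starting from $p=2r$ and halving the exponent repeatedly, we find $e\in L^1$. The choices $p=2$ and $p=3/2$ give \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
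Let $R_j=100^jR_0$, and let $n_j$ be the least number of squares $Q(w,R_j)$ which cover $Z$. The sequence $n_j$ is nonincreasing, and $n_0\le C_\eps K$ by Lemma \ref{lem:cover}. If $n_{j+1}=n_j$, a minimal cover shows that $R_j$ is a good scale. Indeed, two of its squares with centres at distance at most $100R_j$ would fit into a single square $Q(w,R_{j+1})$. So all the scales $R_j$ are good, with at most $C_\eps K$ exceptions.

The sets $\{2R_j\le\operatorname{dist}(x,Z)\le17R_j\}$ are pairwise disjoint. By Lemma \ref{lem:long} and \eqref{tau}, at most $CK$ good scales have a long arc. Hence there is $j\le C_\eps K$ such that $R_j$ is good and all arcs are short. Let $\Sigma$ be the union of the $n_j$ corresponding squares $Q(w_l,3R_j)$. Then
\[
|\Sigma|\le36\,n_jR_j^2\le\exp(C_\eps K).
\]
The complement of $\Sigma$ is connected and meets neither $Z$ nor an arc. By (iii) and \eqref{small},
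\begin{equation}\label{outside}
|\eta|<\delta\quad\text{and}\quad e\le C\delta^2\qquad\text{outside }\Sigma .
\end{equation}

We next check that Lemma \ref{lem:linear} applies. By \eqref{eta}, \eqref{Dpos}, \eqref{outside} and Kato's inequality,
\[
-\Delta|\eta|+\tfrac12\nu^2|\eta|\le u:=|g|+2|\p_2\psi|^2+C\mathbf 1_\Sigma .
\]
Here $u\in L^6$ by Lemma \ref{lem:horizontal} and (i). As $\eta$ is bounded, $|\eta|\le(-\Delta+\frac12\nu^2)^{-1}u$, so $\eta\in L^6$. Thus $e=2b+2V+|\p_2\psi|^2+\eta^2\in L^6$.

By Lemma \ref{lem:linear} and \eqref{outside}, $E(\psi)$ is finite and
\[
E(\psi)\le C\int e^2\le C\delta^2E(\psi)+C|\Sigma| .
\]
Our last requirement on $\delta$ is $C\delta^2\le\frac12$, and the theorem follows.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:compact}}\label{sec:main}

The scalar product of \eqref{TW} with $\psi$ gives
\begin{equation}\label{max}
\tfrac12\Delta s=|\nabla\psi|^2+cq_1-sF(s)=|\p_2\psi|^2+|\p_1\psi+ik\psi|^2-\big(F(s)+k^2\big)s .
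\end{equation}
In particular, $s$ has no interior maximum larger than $s_*$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1) The energy.} The density $e$ is integrable and Lipschitz, so it tends to $0$ at infinity. This gives $s\le s_*$ by \eqref{max}, and also assumption (iii) of Theorem \ref{thm:key}. Since $a^2+b^2\le Ce$ is integrable, (ii) holds with $K=1+\A(\psi)$, and so does (i). Theorem \ref{thm:key} yields the first estimate.

\smallskip
\emph{Step 2) The index.} Let $\omega$ be the integrand in \eqref{hessian}. Everywhere $\omega\ge\frac12|\nabla v|^2-C|v|^2$. Where $\psi\neq0$, write $v=w\psi$ with $w=\xi+i\theta$. The field $\mathbf j=(a+k,q_2)$ is divergence free by \eqref{hor}. Expanding $\omega$ and using \eqref{max}, we get
\[
\omega=\omega_0+\operatorname{div}\big(\tfrac12|w|^2\nabla s-2\xi\theta\,\mathbf j\big),\qquad\omega_0=s|\nabla w|^2+4\xi\,\mathbf j\cdot\nabla\theta-2s^2F'(s)\xi^2 .
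\]
At a point where $e=0$ we have $\omega_0=|\nabla w|^2+2c\,\xi\p_1\theta+c_s^2\xi^2$. This form in $(\nabla w,\xi)$ is positive definite because $c<c_s$. So there are $e_0,\kappa>0$, depending only on $F$ and $J$, such that $s\ge\frac12$ and $\omega_0\ge\kappa|\nabla w|^2$ wherever $e<e_0$.

Since $e$ is $C$-Lipschitz, at most $CE(\psi)$ squares of the unit grid meet $\{e\ge e_0\}$. Let $B$ be the union of these squares and of their neighbours. Take $\chi:\R^2\to[0,1]$, with $|\nabla\chi|\le C$, which vanishes near $\{e\ge e_0\}$ and equals $1$ outside $B$. Write $\omega=(1-\chi)\omega+\chi\omega$ and integrate the divergence in $\chi\omega$ by parts. We obtain
\[
\mathcal Q(v)\ge\frac1C\int_B|\nabla v|^2-C\int_B|v|^2 .
\]
Divide $B$ into squares of a small fixed side. By Poincar\'e's inequality, $\mathcal Q(v)\ge0$ if $v$ has zero mean on each of them. These are at most $CE(\psi)$ linear conditions, so $\ind(\psi)\le CE(\psi)$.
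\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Write $e_n=e(\psi_n)$. By Theorem \ref{thm:main}, $E(\psi_n)$ is bounded. Any sequence of translates of $\psi_n$ therefore has a subsequence converging in $C^2_{loc}$ to a traveling wave of speed $c$. By \eqref{linear}, a nonconstant wave with speed near $c$ satisfies $\sup e\ge1/C$. By the Lipschitz bound on $e$, its energy is then bounded below by a positive constant.

Choose $x_n^1$ with $e_n(x_n^1)\ge1/(2C)$, and let $\psi^1$ be a limit of $\psi_n(\cdot+x_n^1)$. Given $x_n^1,\dots,x_n^m$, set $O_{n,R}=\R^2\setminus\bigcup_jQ(x_n^j,R)$. If
\begin{equation}\label{vanish}
\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \sup_{O_{n,R}}e_n=0
\end{equation}
fails, then along a subsequence we find points $x_n^{m+1}$, diverging from the previous ones, and a further nonconstant limit $\psi^{m+1}$. By Fatou's lemma $\sum_jE(\psi^j)\le\sup_nE(\psi_n)$, so \eqref{vanish} holds after finitely many steps.

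Finally, $\int e_n^{3/4}$ is bounded by \eqref{linear}. Hence $\int_{O_{n,R}}e_n\le C\sup_{O_{n,R}}e_n^{1/4}$, and (ii) follows from (i) and \eqref{vanish}.
\end{proof}

\section{Ground states}\label{sec:ground}

To apply Theorem \ref{thm:compact} we need one nonconstant wave of the given speed. For the Gross--Pitaevskii equation it is provided by \cite{GLQW}. We give an argument which covers (F1)--(F2) and uses no second order information. As in \cite{BGS,BeRu}, we approximate the plane by smaller domains. We apply the monotonicity trick, in the form of \cite{Je}, to the coefficient of $\p_2^2$. This coefficient is then scaled away, so the speed never moves. From now on $J=\{c\}$.

\begin{lemma}\label{lem:cylinder}
There is $K_0>0$ such that, for every large $n$, there are $H\in[n/2,n]$ and a solution $\psi_n$ of the equation in \eqref{TW} on $\Omega=(\R/n^2\mathbb Z)\times(-H,H)$ with
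\[
\psi_n=1\ \text{on }\p\Omega,\qquad|\psi_n|^2\le s_*,\qquad\int_\Omega|\p_2\psi_n|^2\le K_0,\qquad\int_\Omega\big(\tfrac12|\p_2\psi_n|^2+L\big)>0 .
\]
\end{lemma}

\begin{proof}
Modify $F$ on $(s_*,\infty)$ so that it is $C^1$ on $(0,\infty)$, stays below $-k^2$ on $[s_*,\infty)$ and is eventually constant. By \eqref{max}, the solutions found below satisfy $|\psi|^2\le s_*$, so they solve the original equation. On $H_0^1\big((\R/n^2\mathbb Z)\times(-n,n);\C\big)$ consider the $C^2$ functionals
\[
I_t(u)=\int\tfrac t2|\p_2u|^2+L(1+u),\qquad t\in[1,2].
\]
We have $L=\frac12|\p_1\psi+ik\psi|^2+V(s)-\frac12k^2s$, and $V(s)-\frac12k^2s$ is bounded below. By Poincar\'e's inequality in $x_2$, $I_t$ is coercive. As its lower order terms are compact, it satisfies the Palais--Smale condition. For $u=\xi+i\theta$,
\[
I_t''(0)[u,u]=\int t|\p_2u|^2+|\p_1u|^2+2c\,\xi\p_1\theta+c_s^2\xi^2 ,
\]
which is coercive since $c<c_s$. Thus $0$ is a nondegenerate local minimum, with $I_t(0)=0$.

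As in \cite{BS}, a large vortex pair has negative action. Let $z=x_1+ix_2$ and let $\vartheta$ be the principal argument of $(z-i)/(z+i)$. It jumps by $2\pi$ across the segment $[-i,i]$. Take $\chi\in C_c^\infty(\R^2)$ equal to $1$ near this segment. For a suitable choice of sign, $\omega=\exp(\pm i\chi\vartheta)$ satisfies $\int\langle i\omega,\p_1\omega\rangle=-4\pi$. Then
\[
u_0=\min\{1,|z-i\ell|,|z+i\ell|\}\,\omega(z/\ell)-1
\]
has compact support and $I_2(u_0)=-4\pi k\ell+O(\log\ell)$. Fix $\ell$, independent of $n$, such that $I_2(u_0)<0$.

Let $\beta(t)$ be the mountain pass level of $I_t$ for the paths from $0$ to $u_0$. It is nondecreasing, and $0<\beta(t)\le\beta_0:=\max_{r\in[0,1]}I_2(ru_0)$, where $\beta_0$ does not depend on $n$. So there is $t\in(1,2)$ at which $\beta'(t)$ exists and is at most $\beta_0$. For small $h>0$ put $\eps_h=(\beta_0+1)h$, and choose a path on which $I_{t+h}\le\beta(t)+\eps_h$. Since $I_{t+h}-I_t=\frac h2\|\p_2u\|_2^2$, the points of this path with $I_t\ge\beta(t)-\eps_h$ belong to
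\[
\mathcal S=\{u\mid\|\p_2u\|_2^2\le4(\beta_0+1)\}.
\]

Suppose that $\mathcal S$ contains no critical point of $I_t$ at the level $\beta(t)$. By the Palais--Smale condition there is $\mu>0$ such that $\|I_t'(u)\|\ge\mu$ whenever $|I_t(u)-\beta(t)|\le\mu$ and $\operatorname{dist}(u,\mathcal S)\le\mu$. For $h$ small, the deformation lemma \cite[Lemma 2.3]{Wi} gives a deformation which fixes $0$ and $u_0$, does not increase $I_t$, and sends $\mathcal S\cap\{I_t\le\beta(t)+\eps_h\}$ into $\{I_t\le\beta(t)-\eps_h\}$. Applied to our path, it contradicts the definition of $\beta(t)$.

So there is a critical point $u\in\mathcal S$ with $I_t(u)=\beta(t)>0$. We take $\psi_n(x)=1+u(x_1,\sqrt t\,x_2)$, $H=n/\sqrt t$ and $K_0=8(\beta_0+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
\emph{Step 1) Uniform estimates for $\psi_n$.} The functions $\psi_n$ are bounded in $C^{2,1/2}(\overline\Omega)$, and the pointwise formulas \eqref{hor}--\eqref{first} and \eqref{Theta} hold for them. On $\p\Omega$ we have $a=b=L=0$, and the equation gives $\p_2^2\psi_n=0$. Testing the linearised equation with $\p_2\psi_n$ thus produces no boundary term, and $\int_\Omega\tau\le CK_0$.

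By Poincar\'e's inequality, $\int_\Omega(a^2+b^2)\le CH^2K_0$. The period is $n^2\ge H^2$, so on some vertical segment
\begin{equation}\label{anchor}
\int_{-H}^H(a^2+b^2)\,dx_2\le CK_0 .
\end{equation}
By \eqref{Theta} with $h=a^2+b^2$, for which $\Pi=0$ on $\p\Omega$, this bound extends to every vertical segment.

By \eqref{ver}, the integral of $L-\frac12|\p_2\psi_n|^2$ over a horizontal circle does not depend on $x_2$. Evaluating it at $x_2=\pm H$, we get
\begin{equation}\label{boundary}
H\int|\p_2\psi_n(x_1,\pm H)|^2\,dx_1=\int_\Omega\big(\tfrac12|\p_2\psi_n|^2-L\big)\le K_0 .
\end{equation}

\emph{Step 2) Non-vanishing.} Let $\delta$ be given by Theorem \ref{thm:key}. We claim that there is $\delta'\in(0,\delta)$ such that $\max_{\overline\Omega}|\eta|\ge\delta'$ for all large $n$.

Suppose that $|\eta|<\delta'\le\frac12$ on $\overline\Omega$. Then $\psi_n=\rho\exp(i\varphi)$, where $\varphi$ is periodic in $x_1$, vanishes for $x_2=-H$ and equals some $2\pi j$, $j\in\mathbb Z$, for $x_2=H$. We have $K_0\ge\frac12\int(\p_2\varphi)^2\ge\pi^2j^2n^2/H$, so $j=0$ for $n$ large. The equation becomes
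\[
\operatorname{div}(\rho^2\nabla\varphi)=k\,\p_1\eta,\qquad-\Delta\rho+\rho|\nabla\varphi|^2+c\rho\,\p_1\varphi-\rho F(\rho^2)=0 .
\]
Testing these with $\varphi$ and $\xi=\rho-1$ respectively, and adding, gives
\[
\int_\Omega|\nabla\xi|^2+(\rho^2+\rho\xi)|\nabla\varphi|^2+\big(c\rho+k(1+\rho)\big)\xi\,\p_1\varphi-\rho F(\rho^2)\xi=0 .
\]
The integrand equals $|\nabla\xi|^2+|\nabla\varphi|^2+2c\,\xi\p_1\varphi+c_s^2\xi^2$ up to an error $O(\delta')(|\nabla\varphi|^2+\xi^2)$. For $\delta'$ small this forces $\psi_n\equiv1$, contrary to the last inequality of Lemma \ref{lem:cylinder}.

\smallskip
\emph{Step 3) Passage to the limit.} Extend $\psi_n$ to $\R^2$, periodically in $x_1$ and by $1$ for $|x_2|>H$. Translate it so that a \emph{highest} point of $\{|\eta|\ge\delta'\}$ is at the origin. The functions so obtained are uniformly Lipschitz. They solve the equation up to a measure carried by the two boundary lines, and this measure tends to $0$ in the sense of distributions by \eqref{boundary}.

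A subsequence converges to a solution $\psi$ on $\R^2$. The convergence is locally uniform, and holds in $C^1_{loc}$ away from at most one horizontal line. The limit satisfies
\[
|\psi|^2\le s_*,\qquad|\eta(0)|\ge\delta',\qquad|\eta|\le\delta'<\delta\ \text{ for }x_2>0 .
\]
By Fatou's lemma and \eqref{anchor}, it also satisfies (i) and (ii) of Theorem \ref{thm:key} with $K=1+CK_0$. Hence $E(\psi)<\infty$. Since $\eta(0)\neq0$, $\psi$ is a nonconstant traveling wave, and $S(c)<\infty$.

\smallskip
\emph{Step 4) Minimisation.} Apply Theorem \ref{thm:compact} to a minimising sequence for $S(c)$. We obtain nonconstant waves $\psi^1,\dots,\psi^m$ of speed $c$ such that
\[
S(c)=\sum_{j=1}^m\A(\psi^j),\qquad\A(\psi^j)\ge S(c).
\]
Each $\A(\psi^j)$ is positive, because a wave of finite energy which does not depend on $x_2$ is constant. Therefore $S(c)>0$, $m=1$, and $\psi^1$ is a ground state.
\end{proof}

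\end{document}
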